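\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title{On the eigenproblem for the fractional Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chigansky, Kleptsyna and Marushkevych derived the spectral asymptotics of the fractional Brownian bridge from that of the fractional Brownian motion. We give a short real-variable proof of their theorem, with the same error estimates. It uses time reversal and a decomposition of the resolvent coefficients into a simple fraction and a term of bounded variation. One term of the boundary layer is missing from their eigenfunction formula, which as printed is false for $H\ne\frac12$. We prove the formula with this term restored.
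\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t,\ t\in[0,1])$ be a centered Gaussian process with continuous covariance function $K$. Its eigenproblem asks for the numbers $\lambda>0$ and the nonzero functions $\varphi$ such that
\begin{equation}\label{eig}
\int_0^1K(s,t)\varphi(s)\,ds=\lambda\varphi(t),\qquad t\in[0,1].
\end{equation}
The solutions give the Karhunen--Lo\`eve expansion of $X$ and govern its small ball probabilities in $L^2$, see \cite{NP23}. If $X_0=0$ and $K(1,1)=1$, conditioning on $X_1=0$ produces the bridge $\widetilde X_t=X_t-K(t,1)X_1$, with covariance
\begin{equation}\label{bridge}
\widetilde K(s,t)=K(s,t)-K(s,1)K(t,1).
\end{equation}
When $X$ is the Brownian motion, both eigenproblems are solved by $\lambda=\nu^{-2}$ and $\varphi(t)=\sqrt2\sin\nu t$. The frequencies are $\nu=\pi(n-\frac12)$ for the motion and $\nu=\pi n$ for the bridge.

For the fractional Brownian motion (fBm) only asymptotic solutions are known. They were found by Chigansky and Kleptsyna \cite{ChK}, who reduced \eqref{eig} to a Riemann--Hilbert problem. The corresponding bridge has been treated in two ways. Chigansky, Kleptsyna and Marushkevych \cite{CKM} take the result of \cite{ChK} as given and expand the bridge eigenfunctions in those of the fBm. They replace the resulting series by model series, evaluate these by four contour integrations, and then compare the model problem with the true one. Nazarov \cite{N19} instead carries out the Riemann--Hilbert analysis for general boundary conditions. This gives the eigenvalue asymptotics of the bridge and an estimate for its eigenfunctions. The latter method is extended to equations of higher order in \cite{CKNR}.

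This paper starts, as \cite{CKM} does, from the theorem of \cite{ChK} and the usual equations for a rank one perturbation. Two observations then shorten the argument. The first is that the coefficients of the expansion differ from the simple fractions $1/(k-a)$ by small multiples of the values of one function of bounded variation. This function adds an Euler integral to the eigenvalue equation, and its contribution to oscillating sums is negligible. The second is that the bridge is reversible in time, so its eigenfunctions need to be computed only away from $t=1$. There all the relevant sums oscillate. The boundary layer at $t=1$, which is the most laborious part of \cite{CKM}, is obtained by reflection.

Reversibility is mentioned in \cite{CKM} but not used. The description of an eigenfunction by two mirror copies of one boundary profile is familiar from Kwa\'snicki's work on the fractional Laplacian \cite{Kw12}. We also need the identity $\varphi_n(1)^2=2H+1$, proved for large $n$ in \cite[Lemma 3.2]{CKM} through the traces of iterated kernels. We obtain it for all $n$ by a dilation argument of Rellich--Pohozaev type, cf.\ \cite{RS14}, and deduce simplicity of the spectrum from it in the manner of \cite{Kw23}.

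Our aim is a complete proof of the main theorem of \cite{CKM} along these lines. Its statement requires one correction, explained in Remark \ref{rem}.

\section{The main result}

Fix $H\in(0,1)$ and let $X$ be the fBm, so that
$$
K(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big),\qquad s,t\ge0.
$$
We use the constants $p:=2H+1\in(1,3)$, $\kappa:=\sin(\pi H)\Gamma(2H+1)$ and
$$
\gamma:=-\frac12-\frac{(H-\frac12)^2}{2H+1},\qquad
\eta:=\frac{(H-\frac32)(H-\frac12)}{4H+2},\qquad
\delta:=\frac{H}{H+\frac12}=1-\frac1p .
$$
In terms of $p$ we have $\gamma=\frac12-\frac p4-\frac1p$ and $\eta=\frac p8-\frac34+\frac1p$, whence
\begin{equation}\label{phase}
\gamma+\delta+2\eta=0 .
\end{equation}
All implied constants below depend only on $H$. Apart from classical facts, the only result we quote is the following description of the fBm spectrum, which is also the input in \cite{CKM}.

\begin{thm}[{\cite[Theorem 2.1]{ChK}}]\label{base}\

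\smallskip\noindent
{\bf 1.} The eigenvalues of the fBm, in decreasing order, are $\lambda_n=\kappa\nu_n^{-p}$, where
$$
\nu_n=\pi(n+\gamma)+O(n^{-1}).
$$

\noindent
{\bf 2.} The normalized eigenfunctions satisfy, uniformly in $t\in[0,1]$,
\begin{equation}\label{phin}
\varphi_n(t)=\sqrt2\sin(\nu_nt+\pi\eta)+b_0(\nu_nt)+(-1)^nb_1\big(\nu_n(1-t)\big)+O(n^{-1}),
\end{equation}
where $b_j(x):=\int_0^\infty f_j(u)e^{-xu}du$ with the functions $f_j$ given below. Moreover,
\begin{equation}\label{end}
\varphi_n(1)=(-1)^{n+1}\sqrt p\,\big(1+O(n^{-1})\big).
\end{equation}
\end{thm}

With $\Lambda(u):=u+u^{-2H}e^{i\pi(H-1/2)}$ and $\theta_0:=\arg\Lambda$, the densities are
\begin{equation}\label{f01}
\begin{aligned}
f_1(u)&=-\frac{\sqrt p}{\pi}\,\frac{\sin\theta_0(u)}{|\Lambda(u)|}
\exp\Big(\frac1\pi\int_0^\infty\frac{\theta_0(s)}{s+u}\,ds\Big),\\
f_0(u)&=-(\cos\pi\delta+u\sin\pi\delta)f_1(u).
\end{aligned}
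\end{equation}
In \cite{ChK} the factor in the second line is written as $(u-\ell_H)/\sqrt{1+\ell_H^2}$, where $\ell_H=\cot(\pi/p)$. Note that $|\Lambda(u)|\ge\max(u,u^{-2H})$ and $\theta_0(u)=O(u^{-p})$ as $u\to\infty$. The exponential factor is bounded on $[1,\infty)$ and is $O(u^{1/2-H})$ as $u\to0$. Hence $f_0$ and $f_1$ are bounded and integrable, and
\begin{equation}\label{decay}
|b_0(x)|+|b_1(x)|\le \frac C{1+x},\qquad x\ge0 .
\end{equation}
In particular, the functions $\varphi_n$ are uniformly bounded.

We will prove the following version of \cite[Theorem 2.2]{CKM}.

\begin{thm}\label{main}\

\smallskip\noindent
{\bf 1.} For every $H\in(0,1)$, the eigenvalues of the fractional Brownian bridge are simple. In decreasing order, they are $\widetilde\lambda_n=\kappa\widetilde\nu_n^{-p}$, where
$$
\widetilde\nu_n=\pi(n+\widetilde\gamma)+O(n^{-1}),\qquad \widetilde\gamma:=\gamma+\frac H{H+\frac12}.
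$$

\noindent
{\bf 2.} The normalized eigenfunctions, with a suitable choice of signs, satisfy
\begin{multline}\label{bphin}
\widetilde\varphi_n(t)=\sqrt2\sin(\widetilde\nu_nt+\pi\eta)+\int_0^\infty f_0(u)e^{-\widetilde\nu_ntu}du\\
+(-1)^n\int_0^\infty(\cos\pi\delta+u\sin\pi\delta)f_1(u)e^{-\widetilde\nu_n(1-t)u}du+O(n^{-1}\log n),
\end{multline}
uniformly in $n\ge2$ and $t\in[0,1]$.
\end{thm}

\begin{rem}\label{rem}\

\smallskip\noindent
{\bf a.} By \eqref{f01}, the explicit part of \eqref{bphin} equals
\begin{equation}\label{G}
G_n(t):=\sqrt2\sin(\widetilde\nu_nt+\pi\eta)+b_0(\widetilde\nu_nt)+(-1)^{n+1}b_0\big(\widetilde\nu_n(1-t)\big).
\end{equation}
Thus the two boundary layers are mirror images, up to sign. The proof gives the formula in this form and uses nothing about $f_0$ and $f_1$ except that they are bounded and integrable.

\smallskip\noindent
{\bf b.} The formula printed in \cite[Theorem 2.2]{CKM} is \eqref{bphin} without the summand $u\sin\pi\delta$. The omitted integral vanishes for $H=\frac12$ and is $O\big(1/(n(1-t))\big)$ in general. So the printed formula follows from \eqref{bphin} when $H=\frac12$, and for every $H$ in the range $1-t\ge1/\log n$.

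At $t=1$, however, it is false for every $H\ne\frac12$. This can be checked without Theorem \ref{main}(2). Comparing \eqref{phin} at $t=1$ with \eqref{end} gives $b_1(0)=-\sqrt p-\sqrt2\sin\pi(\gamma+\eta)$. The printed formula would therefore give $(-1)^n\widetilde\varphi_n(1)\to D$, where
\begin{align*}
D&=\sqrt2\sin\pi(\gamma+\delta+\eta)+b_1(0)\cos\pi\delta
=\sqrt2\cos\pi(\gamma+\eta)\sin\pi\delta-\sqrt p\cos\pi\delta\\
&=\Big(\sqrt p\,\tan\beta-\sqrt2\sin\frac{p\beta}4\Big)\cos\beta,
\qquad \beta:=\frac\pi2-\frac\pi p\in\Big(-\frac\pi2,\frac\pi6\Big).
\end{align*}
If $H\ne\frac12$, then $\beta\ne0$ and $\sqrt2\,|\sin(p\beta/4)|\le\sqrt2\,p|\beta|/4<\sqrt p\,|\tan\beta|$, so $D\ne0$. For instance, $D\approx0.226$ when $H=\frac34$. But $\widetilde\varphi_n(1)=0$, because $\widetilde K(\cdot,1)=0$. The same inequality gives a contradiction if \eqref{end} is taken with the opposite sign, as it is quoted in \cite{CKM}. The missing summand appears to be lost in \cite[Lemma 3.5]{CKM}, where two terms carrying the factor $\sin\pi\delta$ are claimed to cancel.
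\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{A preview}

Put $\mu_k:=\nu_k/\pi$. For $\mu>0$ different from all $\mu_k$, define
\begin{equation}\label{w}
w_k=w_k(\mu):=\frac{p\mu^{p-1}}{\mu_k^p-\mu^p},\qquad k\ge1 .
\end{equation}
We will see that the bridge frequencies are $\pi\mu$, where $\mu$ solves $\sum_k w_k=0$, and that the eigenfunctions are $\sum_k(-1)^kw_k\varphi_k$. These sums will be compared with two classical series: for real $a\notin\Z$ and $|t|<1$,
\begin{equation}\label{classic}
\sum_{k\in\Z}\frac1{k-a}=-\pi\cot\pi a,\qquad
\sum_{k\in\Z}\frac{(-1)^ke^{i\pi kt}}{k-a}=-\frac{\pi e^{i\pi at}}{\sin\pi a}.
\end{equation}
The second is the Fourier expansion of $e^{i\pi at}$ on $(-1,1)$. Sums over $\Z$ are always understood as limits of sums over $|k|\le N$.

For $H=\frac12$ the comparison is exact. Here $\mu_k=k-\frac12$ and
$$
w_k=\frac1{k-a}+\frac1{(1-k)-a},\qquad a=\mu+\tfrac12 .
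$$
So \eqref{classic} gives $\sum_kw_k=\pi\tan\pi\mu$ and shows that $\sum_k(-1)^kw_k\varphi_k(t)$ is a multiple of $\sin\pi\mu t$. This is the spectrum of the Brownian bridge. For other values of $H$ there is a correction to the simple fractions, which is described in Lemma \ref{split}.

\subsection{The eigenvalues}

We begin with two exact statements.

\begin{lem}\label{dil}
Every eigenfunction of $K$ satisfies $\varphi(1)^2=p\|\varphi\|^2$. In particular, the eigenvalues $\lambda_k$ are simple.
\end{lem}

\begin{proof}
Use \eqref{eig} to extend $\varphi$ continuously to $t>1$, and let $a>1$. Integrate the identity $K(s,at)=a^{p-1}K(s/a,t)$ against $\varphi(s)\varphi(t)$ over the unit square. After division by $\lambda$ this gives
$$
\int_0^1\varphi(t)\varphi(at)\,dt=a^{p-1}\int_0^1\varphi(s/a)\varphi(s)\,ds=a^p\int_0^{1/a}\varphi(t)\varphi(at)\,dt,
$$
that is,
$$
\int_{1/a}^1\varphi(t)\varphi(at)\,dt=(a^p-1)\int_0^{1/a}\varphi(t)\varphi(at)\,dt .
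$$
Divide by $a-1$ and let $a\downarrow1$ to get the identity. An eigenspace of dimension greater than one would contain a nonzero function vanishing at $1$, which the identity rules out.
\end{proof}

In view of \eqref{end}, after changing the signs of finitely many $\varphi_k$ we have $\varphi_k(1)=(-1)^{k+1}\sqrt p$ for all $k$. This change does not affect \eqref{phin}.

\begin{lem}\label{sec}
The equation $\sum_{k\ge1}w_k(\mu)=0$ has one root $\widetilde\mu_n$ in each interval $(\mu_n,\mu_{n+1})$ and no other positive roots. The eigenvalues of $\widetilde K$ are the numbers $\kappa(\pi\widetilde\mu_n)^{-p}$. They are simple, with eigenfunctions $\sum_{k\ge1}(-1)^kw_k(\widetilde\mu_n)\varphi_k$.
\end{lem}

\begin{proof}
The function $\sum_k(\mu_k^p-\mu^p)^{-1}$ is positive on $(0,\mu_1)$ and increases from $-\infty$ to $+\infty$ on each $(\mu_n,\mu_{n+1})$. This proves the first claim.

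By Mercer's theorem, $K(1,\cdot)=\sum_k q_k\varphi_k$ with $q_k:=\lambda_k\varphi_k(1)\ne0$, and $p\sum_k\lambda_k=K(1,1)=1$. By \eqref{bridge}, the range of $\widetilde K$ lies in the closed span of the $\varphi_k$. For $\lambda>0$ and $\psi=\sum_kx_k\varphi_k\ne0$, the equation $\widetilde K\psi=\lambda\psi$ reads
$$
(\lambda_k-\lambda)x_k=c\,q_k\quad(k\ge1),\qquad c=\sum_jq_jx_j .
$$
If $c=0$, then exactly one $x_k$ is nonzero, as the $\lambda_k$ are distinct, and so $c=q_kx_k\ne0$, a contradiction. Hence $c\ne0$, $\lambda$ differs from all $\lambda_k$, and $x_k=cq_k/(\lambda_k-\lambda)$. This square summable sequence solves the system if and only if
$$
0=\sum_k\frac{p\lambda_k^2}{\lambda_k-\lambda}-1=p\lambda\sum_k\frac{\lambda_k}{\lambda_k-\lambda}.
$$
It remains to note that $\lambda_k/(\lambda_k-\lambda)=-(\mu/p)\,w_k(\mu)$ for $\lambda=\kappa(\pi\mu)^{-p}$. The series for the eigenfunction converges uniformly, since $\sum_k|w_k|<\infty$.
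\end{proof}

Fix a closed interval $I\subset(0,1)$ with $\delta$ in its interior. From now on $n$ is large and
$$
\mu=n+\gamma+\theta,\qquad\theta\in I .
$$
All estimates are uniform in $\theta$. For $k\le0$ set $w_k:=0$ and $\mu_k:=k+\gamma<0$, so that $\mu_k$ is increasing in $k\in\Z$. Define
$$
h(y):=\frac{p}{y^p-1}\mathbf 1_{\{y\ge0\}}-\frac1{y-1},\qquad y\in\Real .
$$
The poles at $y=1$ cancel. Thus $h$ is continuously differentiable on $(-\infty,0)$ and on $[0,\infty)$, with a finite jump at $0$. Also $h(y)\to0$ and $h'(y)=O(y^{-2})$ as $|y|\to\infty$. Therefore $h$ has finite total variation $V$ on $\Real$.

\begin{lem}\label{split}
We have $\mu\in(\mu_n,\mu_{n+1})$, $|w_k|\le C/(1+|k-n|)$, and
\begin{equation}\label{dec}
w_k=\frac1{k-n-\theta}+\frac1\mu\,h\Big(\frac{\mu_k}\mu\Big)+\varepsilon_k\quad(k\in\Z),
\qquad\sum_{k\in\Z}|\varepsilon_k|=O(n^{-1}).
\end{equation}
\end{lem}

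\begin{proof}
Let $d_k:=1+|k-n|$. Then $|k-n-\theta|\ge2cd_k$ with some $c>0$ depending on $I$. For $k\ge1$ we have $kd_k\ge n$, so $|\mu_k-k-\gamma|\le C/k\le cd_k$ when $n$ is large. Hence $\mu_k-\mu$ has the sign of $k-n-\theta$, and $|\mu_k-\mu|\ge cd_k$. This locates $\mu$. It also gives the bound on $w_k$, because $|y^p-1|\ge|y-1|$ for $y\ge 0$ implies $|w_k|\le p/|\mu_k-\mu|$.

By the definition of $h$, the equality in \eqref{dec} holds with
$$
\varepsilon_k=\frac1{\mu_k-\mu}-\frac1{k-n-\theta}.
$$
This vanishes for $k\le0$ and is $O(k^{-1}d_k^{-2})$ for $k\ge1$. The terms with $k\ge n/2$ add up to $O(n^{-1})$, and each of the remaining ones is $O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We sum \eqref{dec} over $k\in\Z$. By \eqref{classic}, the first terms give $-\pi\cot\pi\theta$. The second terms form a Riemann sum. Indeed, choose an integer $L\ge1$ with $|\mu_k-k|\le L$ for all $k$. Then $\mu^{-1}h(\mu_k/\mu)$ differs from $\int_{k/\mu}^{(k+1)/\mu}h(y)\,dy$ by at most $\mu^{-1}$ times the variation of $h$ on $[(k-L)/\mu,(k+L)/\mu]$. These errors add up to at most $2LV/\mu$. By Euler's integral,
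$$
\lim_{R\to\infty}\int_{-R}^Rh(y)\,dy=\pv\int_0^\infty\frac{p\,dy}{y^p-1}
=\pv\int_0^\infty\frac{x^{1/p-1}}{x-1}\,dx=-\pi\cot\frac\pi p=\pi\cot\pi\delta .
$$
Consequently
$$
\sum_{k\ge1}w_k=\pi(\cot\pi\delta-\cot\pi\theta)+O(n^{-1}).
$$
For a sufficiently large constant $C$, the right hand side is negative at $\theta=\delta-C/n$ and positive at $\theta=\delta+C/n$. Hence $\widetilde\mu_n=n+\gamma+\delta+O(n^{-1})$, and the assertion follows from Lemma \ref{sec} with $\widetilde\nu_n=\pi\widetilde\mu_n$.
\end{proof}

\subsection{The eigenfunctions}

The next lemma shows that summation against $(-1)^kw_k$ replaces the frequencies $\mu_k$ by $\mu$, both in the oscillating term of \eqref{phin} and in its left boundary layer. Let $A:=(-1)^{n+1}\pi/\sin\pi\theta$, and note that $|A|\ge\pi$.

\begin{lem}\label{interp}
Uniformly in $t\in[0,\frac23]$ and $z\ge0$,
\begin{align}
\sum_{k\ge1}(-1)^kw_ke^{i\pi(k+\gamma)t}&=Ae^{i\pi\mu t}+O(n^{-1}),\label{osc}\\
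\sum_{k\ge1}(-1)^kw_ke^{-z\mu_k}&=Ae^{-z\mu}+O(n^{-1}).\label{lay}
\end{align}
\end{lem}

\begin{proof}
Multiply \eqref{dec} by $(-1)^ke^{i\pi(k+\gamma)t}$ and sum over $k\in\Z$. By \eqref{classic}, the first terms give $Ae^{i\pi\mu t}$. The sums of consecutive powers of $-e^{i\pi t}$ are bounded by $1/\cos(\pi t/2)\le2$. Since $\mu_k$ is increasing, summation by parts bounds the contribution of the second terms by $2V/\mu$. This proves \eqref{osc}.

The function $F(y):=\exp(-zy^{1/p})$ is convex on $(0,\infty)$, nonincreasing and takes values in $(0,1]$. So the numbers
$$
w_k\big(e^{-z\mu}-e^{-z\mu_k}\big)=-p\mu^{p-1}\,\frac{F(\mu_k^p)-F(\mu^p)}{\mu_k^p-\mu^p},\qquad k\ge1,
$$
are nonnegative and decrease to zero. By the Leibniz test, their alternating sum is bounded in modulus by the first of them, which is at most $|w_1|=O(n^{-1})$. Now \eqref{lay} follows, because $\sum_k(-1)^kw_k=A+O(n^{-1})$ by \eqref{osc} with $t=0$.
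\end{proof}

\begin{lem}\label{rev}
Every eigenfunction $\psi$ of $\widetilde K$ satisfies $\psi(1-\cdot)=\psi$ or $\psi(1-\cdot)=-\psi$.
\end{lem}

\begin{proof}
The process $Y_t:=X_{1-t}-X_1$ is an fBm on $[0,1]$, with $Y_1=-X_1$. Since $K(t,1)+K(1-t,1)=1$, its bridge is
$$
Y_t-K(t,1)Y_1=X_{1-t}-K(1-t,1)X_1=\widetilde X_{1-t}.
$$
Hence $\widetilde K(1-s,1-t)=\widetilde K(s,t)$, and the claim follows from simplicity of the eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
It suffices to consider large $n$. Take $\mu=\widetilde\mu_n$, for which $\theta\in I$ by the first part of the theorem. By Lemma \ref{sec},
$$
\psi_n:=A^{-1}\sum_{k\ge1}(-1)^kw_k\varphi_k
$$
is an eigenfunction corresponding to $\widetilde\lambda_n$. For $t\in[0,\frac23]$, Theorem \ref{base} and \eqref{decay} give
$$
\varphi_k(t)=\sqrt2\sin\big(\pi(k+\gamma)t+\pi\eta\big)+\int_0^\infty f_0(u)e^{-\pi\mu_ktu}du+O(k^{-1}).
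$$
Insert this into the series. To the sine apply \eqref{osc}, multiplied by $e^{i\pi\eta}$, and take imaginary parts. To the integral apply \eqref{lay} with $z=\pi tu$, recalling that $f_0$ is integrable. By Lemma \ref{split}, the remainders contribute at most
$$
C\sum_{k\ge1}\frac1{k(1+|k-n|)}=O(n^{-1}\log n).
$$
The last term of $G_n$ in \eqref{G} is $O(n^{-1})$ on $[0,\frac23]$, so we obtain
\begin{equation}\label{left}
\psi_n(t)=G_n(t)+O(n^{-1}\log n),\qquad t\in[0,\tfrac23].
\end{equation}

By \eqref{phase} and the first part of the theorem, $\widetilde\nu_n+2\pi\eta=\pi n+O(n^{-1})$. Therefore
$$
G_n(1-t)=(-1)^{n+1}G_n(t)+O(n^{-1}),\qquad t\in[0,1].
$$
If the sign in Lemma \ref{rev} for $\psi_n$ were $(-1)^n$, then \eqref{left} would force $G_n=O(n^{-1}\log n)$ on $[\frac13,\frac23]$. This is impossible for large $n$, since on that interval the sine term reaches $\sqrt2$ while both boundary layers are $O(n^{-1})$. Thus $\psi_n(1-t)=(-1)^{n+1}\psi_n(t)$, and \eqref{left} extends by reflection to all of $[0,1]$.

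Finally, the sine term of $G_n$ has squared norm $1+O(n^{-1})$. By \eqref{decay}, the boundary layers are bounded and have $L^1$ norm $O(n^{-1}\log n)$. Hence $\|\psi_n\|=1+O(n^{-1}\log n)$, and
$$
\widetilde\varphi_n:=\psi_n/\|\psi_n\|=G_n+O(n^{-1}\log n)
$$
uniformly on $[0,1]$. By \eqref{f01}, this is \eqref{bphin}.
\end{proof}

\end{document}
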